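\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{pr}{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\lcx}{\leqslant_{\mathrm{cx}}}
\newcommand{\lst}{\leqslant_{\mathrm{st}}}
\numberwithin{equation}{section}

\begin{document}

\title[The best constants in the inequality of Ra\c{s}a]{The best constants in the inequality of Ra\c{s}a for Bernstein polynomials}
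\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inequality of Ra\c{s}a for Bernstein polynomials and convex functions was proved by Mrowiec, Rajba and W\k{a}sowicz. Its left-hand side is known to be at least the Jensen gap of a Bernstein polynomial. We show that these two quantities are equivalent and we find both best constants, for any number of points and any degrees. In probabilistic terms this is a sharp improvement, together with a sharp converse, of the binomial convex concentration inequality. We also find the best constants for the convolution of $m$ arbitrary stochastically ordered distributions.
\end{abstract}

\subjclass[2020]{Primary: 26D15; Secondary: 41A10, 60E15}
\keywords{Bernstein polynomials, Ra\c{s}a inequality, best constants, convex order, binomial distribution}
\maketitle

\section{Introduction}

For $n\in\N$, $f\in C([0,1])$ and $x\in[0,1]$ we write
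\[
 b_{n,i}(x)=\binom ni x^i(1-x)^{n-i},\qquad (B_nf)(x)=\sum_{i=0}^n b_{n,i}(x)f\Bigl(\frac in\Bigr).
\]
Answering an old question of Ra\c{s}a (see \cite{CUTS}), Mrowiec, Rajba and W\k{a}sowicz \cite{MRW} proved that
\[
 R_n:=\sum_{i,j=0}^n\bigl(b_{n,i}(x)b_{n,j}(x)+b_{n,i}(y)b_{n,j}(y)-2b_{n,i}(x)b_{n,j}(y)\bigr)f\Bigl(\frac{i+j}{2n}\Bigr)\ge0
\]
whenever $f$ is convex and $x,y\in[0,1]$. They also obtained a version for $m$ points. Abel \cite{Abel} found an elementary proof. Komisarski and Rajba \cite{KRa,KRc} carried the inequality over to other distributions, and functions convex of higher order were treated in \cite{AL,KRd}.

Later Ra\c{s}a asked for the stronger estimate
\begin{equation}\label{eq:known}
 R_n\ge J_n:=(B_{2n}f)(x)+(B_{2n}f)(y)-2(B_{2n}f)\Bigl(\frac{x+y}2\Bigr)\ge0 .
\end{equation}
It was proved by Komisarski and Rajba \cite{KRb}, who noticed that it is implicit in \cite{MRW}, and by Abel and Ra\c{s}a \cite{AR}. As far as we know, neither a better factor in \eqref{eq:known} nor an upper estimate of $R_n$ by $J_n$ has been published. This suggests the following question.

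\begin{pr}
Find the best constants $a_n,A_n$ such that $a_nJ_n\le R_n\le A_nJ_n$ for all convex $f\in C([0,1])$ and all $x,y\in[0,1]$. Do the same for any number of points.
\end{pr}

We solve this problem completely. For two points the answer is
\begin{equation}\label{eq:two}
 \frac{J_n}{1-2^{1-2n}}\le R_n\le\frac{J_n}{1-\binom{2n}{n}4^{-n}}\,.
\end{equation}
The general answer, for $m$ points and arbitrary degrees, is Theorem~\ref{th:Rasa}.

We need some notation (cf.~\cite{SS}). All distributions below live on $\R$ and have finite first moments. We write $\mu\lcx\nu$ if $\int\varphi\dd\mu\le\int\varphi\dd\nu$ for every convex $\varphi:\R\to\R$. For distributions with equal means it suffices to check this for the functions
\[
 \varphi_s(t)=(t-s)_+\,,\qquad s\in\R .
\]
We write $\mu\lst\nu$ if $\mu((t,\infty))\le\nu((t,\infty))$ for all $t$. The binomial distribution is denoted by $B(n,p)$, and the values $p=0,1$ are allowed.

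Throughout the paper we fix $m\ge2$ and $n_1,\dots,n_m\in\N$, and we put
\[
 N=n_1+\dots+n_m,\qquad n=\min_i n_i,\qquad w_i=\frac{n_i}N,\qquad w=\frac nN,
\]
\begin{equation}\label{eq:const}
 \lambda=w^{N-1},\qquad \Lambda=b_{N,n}(w)=\binom Nn w^n(1-w)^{N-n}.
\end{equation}
With distributions $\mu_1,\dots,\mu_m$ we associate three distributions with a common mean:
\begin{equation}\label{eq:PMQ}
 P=\mu_1^{*n_1}*\dots*\mu_m^{*n_m},\qquad M=\Bigl(\sum_{i=1}^m w_i\mu_i\Bigr)^{*N},\qquad Q=\sum_{i=1}^m w_i\,\mu_i^{*N}.
\end{equation}
If $x\in[0,1]^m$, $\bar x=\sum_i w_ix_i$ and $\mu_i=B(1,x_i)$, they become
\[
 P_x=B(n_1,x_1)*\dots*B(n_m,x_m),\quad M_x=B(N,\bar x),\quad Q_x=\sum_{i=1}^m w_iB(N,x_i).
\]
The closest earlier result is the chain
\begin{equation}\label{eq:chain}
 P_x\lcx M_x\lcx Q_x\,,
\end{equation}
proved in \cite{MRW} for equal degrees and in \cite[Theorem~2.2]{KRb} for arbitrary ones. Its first relation is the binomial convex concentration inequality, which goes back to Hoeffding \cite{Hoe}. Our key result locates $M_x$ between the two ends of this chain.

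\begin{thm}\label{th:main}
For every $x\in[0,1]^m$,
\begin{equation}\label{eq:main}
 (1-\lambda)P_x+\lambda Q_x\;\lcx\; M_x\;\lcx\;(1-\Lambda)P_x+\Lambda Q_x\,.
\end{equation}
For no choice of $m,n_1,\dots,n_m$ can $\lambda$ be increased or $\Lambda$ be decreased.
\end{thm}

This theorem is proved in Section~\ref{sec2}, and Section~\ref{sec3} translates it into the language of Bernstein polynomials. In Section~\ref{sec4} we leave the binomial case. The left relation in \eqref{eq:main} survives, while the right one may fail if $m\ge3$. Section~\ref{sec5} gives a substitute for the right relation, valid for all stochastically ordered distributions. Its constant is the best one if $n_1=\dots=n_m=1$, and it is always within a factor $2$ of the best one.

\section{Stochastic convex ordering --- the case of binomial distributions}\label{sec2}

The two relations in \eqref{eq:main} require different methods, so we treat them in separate propositions.

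For the left one we write the relevant difference as a sum of squares multiplied by polynomials with non-negative coefficients. Representations of this kind were used in \cite{Abel,AR} and, for $m$ measures, in \cite{KRc}. For real polynomials $A,B$ in $u_1,\dots,u_m$ we write $A\succeq B$ if all coefficients of $A-B$ are non-negative. Let $\bar u=\sum_i w_iu_i$.

\begin{lem}\label{lem:sos}
There exist polynomials $C_{ij}\succeq0$ such that
\begin{equation}\label{eq:sos}
 \bar u^N-(1-\lambda)\prod_{i=1}^m u_i^{n_i}-\lambda\sum_{i=1}^m w_iu_i^N=\sum_{i<j}(u_i-u_j)^2C_{ij}\,.
\end{equation}
\end{lem}

\begin{proof}
The left-hand side equals $(1-\lambda)H-\lambda J$, where
\[
 H=\bar u^N-\prod_i u_i^{n_i},\qquad J=\sum_i w_iu_i^N-\bar u^N .
\]
Put $L=N-2$. We use twice the identity
\begin{equation}\label{eq:cov}
 \sum_i w_i(u_i-\bar u)a_i=\sum_{i<j}w_iw_j(u_i-u_j)(a_i-a_j).
\end{equation}
With $a_i=\sum_{r+t=N-1}u_i^r\bar u^t$ it gives
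\[
 J=\sum_{i<j}w_iw_j(u_i-u_j)^2J_{ij}\,,\qquad J_{ij}=\sum_{r+s+t=L}u_i^ru_j^s\bar u^t .
\]
Next, for $\tau\in[0,1]$ let $v_i=\tau u_i+(1-\tau)\bar u$ and $V=\prod_i v_i^{n_i}$. By \eqref{eq:cov},
\[
 \frac{\partial V}{\partial\tau}=N\sum_i w_i(u_i-\bar u)\frac V{v_i}=-N\tau\sum_{i<j}w_iw_j(u_i-u_j)^2\frac{V}{v_iv_j}\,,
\]
and therefore
\[
 H=\sum_{i<j}w_iw_j(u_i-u_j)^2H_{ij}\,,\qquad H_{ij}=N\int_0^1\tau\,\frac V{v_iv_j}\dd\tau .
\]
Thus it is enough to prove that
\begin{equation}\label{eq:sandwich}
 H_{ij}\succeq\frac w{1-w}\,\bar u^L\succeq\frac\lambda{1-\lambda}\,J_{ij}\,.
\end{equation}

Since $w^{-d}\bar u^d\succeq(u_i+u_j)^d\succeq\sum_{r+s=d}u_i^ru_j^s$, we have
\[
 J_{ij}\preceq\sum_{d=0}^{N-2}w^{-d}\,\bar u^L=\frac{1-\lambda}\lambda\cdot\frac w{1-w}\,\bar u^L ,
\]
which is the second relation in \eqref{eq:sandwich}.

To get the first one, we claim that for $0\le\tau<1$
\begin{equation}\label{eq:claim}
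 \frac V{v_iv_j}\succeq(1-\tau)^{N-n-1}\Bigl(1+\frac{N-n}n\,\tau\Bigr)^{n-1}\bar u^L .
\end{equation}
If $N=2$, both sides equal $1$, so let $L\ge1$. Write $V/(v_iv_j)=v_{s_1}\cdots v_{s_L}$. Each index $l$ occurs in the list $s_1,\dots,s_L$ a certain number $\sigma_l\ge n_l-1$ of times. Put $y=N\tau/(1-\tau)$ and $\rho_l=1+y/n_l$. Then
\[
 v_s=(1-\tau)\Bigl(\rho_sw_su_s+\sum_{l\ne s}w_lu_l\Bigr).
\]
Fix a monomial $u_1^{\alpha_1}\cdots u_m^{\alpha_m}$ of degree $L$. Let $(\omega_1,\dots,\omega_L)$ be a uniformly distributed word in which every letter $l$ occurs $\alpha_l$ times, so that $\Pb(\omega_r=l)=\alpha_l/L$. The coefficient of our monomial in $v_{s_1}\cdots v_{s_L}$, divided by its coefficient in $(1-\tau)^L\bar u^L$, equals
\[
 \E\prod_{r:\,\omega_r=s_r}\rho_{s_r}\ \ge\ \prod_{l=1}^m\rho_l^{\sigma_l\alpha_l/L}\ \ge\ \min_l\rho_l^{\,n_l-1}\ =\ \Bigl(1+\frac yn\Bigr)^{n-1}.
\]
Here we applied Jensen's inequality to the exponential function, and we used the fact that $(1+y/k)^{k-1}$ is non-decreasing in $k\in\N$. This proves \eqref{eq:claim}.

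Finally, the derivative of $(1-\tau)^{N-n}\bigl(1+\frac{N-n}n\tau\bigr)^n$ is equal to $-\frac{N(N-n)}n\,\tau$ times the scalar factor in \eqref{eq:claim}. Integration gives $H_{ij}\succeq\frac n{N-n}\bar u^L=\frac w{1-w}\bar u^L$.
\end{proof}

\begin{prop}\label{prop:left}
For every $x\in[0,1]^m$ we have $(1-\lambda)P_x+\lambda Q_x\lcx M_x$.
\end{prop}

\begin{proof}
Substitute $\mu_i=B(1,x_i)$ for $u_i$ in \eqref{eq:sos}, with convolution as the product. Each $C_{ij}$ becomes a non-negative measure, and
\begin{equation}\label{eq:square}
 (\mu_i-\mu_j)^{*2}=(x_i-x_j)^2(\delta_0-2\delta_1+\delta_2).
\end{equation}
Hence the integral of a convex function against the right-hand side of \eqref{eq:sos} is non-negative.
\end{proof}

For the right relation in \eqref{eq:main} we need two lemmas. The first is a variant, for unequal parameters, of de Moivre's formula for the mean deviation of the binomial distribution.

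\begin{lem}\label{lem:euler}
Let $k\in\{1,\dots,N-1\}$, let $X_l\sim B(1,p_l)$ $(l=1,\dots,N)$ be independent, $S=X_1+\dots+X_N$ and $F(p_1,\dots,p_N)=\E(S-k)_+$. Then $\partial_lF=\Pb(S-X_l\ge k)$ and
\begin{equation}\label{eq:euler}
 F=\sum_{l=1}^N\Bigl(p_l-\frac kN\Bigr)\partial_lF+\frac{k(N-k)}N\,\Pb(S=k).
\end{equation}
\end{lem}

\begin{proof}
The formula for $\partial_lF$ follows by conditioning on $X_l$. By independence, the sum in \eqref{eq:euler} is the expectation of $\sum_l(X_l-\frac kN)\mathbf 1_{\{S-X_l\ge k\}}$. This variable equals $S-k$ if $S>k$, it equals $-k(N-k)/N$ if $S=k$, and it vanishes if $S<k$.
\end{proof}

\begin{lem}\label{lem:mode}
If $n\le k\le N-n$ and $t\in[0,1]$, then $b_{N,k}(t)\le\Lambda$. Moreover, $\Lambda\le\min\{\frac12,(\pi n)^{-1/2}\}$.
\end{lem}

\begin{proof}
The maximum of $b_{N,k}$ is $\beta_k=b_{N,k}(k/N)$. We have $\beta_k=\beta_{N-k}$ and
\[
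 \frac{\beta_{k+1}}{\beta_k}=\Bigl(1+\frac1k\Bigr)^k\Bigl(1+\frac1{N-k-1}\Bigr)^{-(N-k-1)}\le1\qquad\text{for }1\le k\le N-k-1 .
\]
This gives the first assertion, and also $\Lambda\le\beta_1=(1-1/N)^{N-1}\le\frac12$. Since $k!\,e^kk^{-k-1/2}$ decreases to $\sqrt{2\pi}$, we get $\Lambda\le(2\pi n(1-w))^{-1/2}$, and $w\le\frac12$.
\end{proof}

\begin{prop}\label{prop:right}
For every $x\in[0,1]^m$ we have $M_x\lcx(1-\Lambda)P_x+\Lambda Q_x$.
\end{prop}

\begin{proof}
We show that the best constant is attained, and then estimate it by means of the first order conditions at an extremal point. For $c\in\R$ and $\varphi:\{0,\dots,N\}\to\R$ let
\[
 E_c(\varphi,x)=\int\varphi\dd\bigl(cQ_x+(1-c)P_x-M_x\bigr).
\]
This expression vanishes if $\varphi$ is affine or if $x_1=\dots=x_m$. Every convex sequence $\varphi$ is the sum of an affine one and a non-negative combination of $\varphi_1,\dots,\varphi_{N-1}$.

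\smallskip
\emph{Step 1: normalization.} Let $D=\{x\in[0,1]^m:\min_ix_i=0,\ \max_ix_i=1\}$. Take $x\in[0,1]^m$ with $\alpha=\min_ix_i<\beta=\max_ix_i$ and put $y_i=(x_i-\alpha)/(\beta-\alpha)$. Then $y\in D$ and $B(1,x_i)=(1-y_i)B(1,\alpha)+y_iB(1,\beta)$. Expanding the convolutions in \eqref{eq:PMQ} we obtain
\[
 E_c(\varphi,x)=E_c(\tilde\varphi,y),\qquad\text{where}\quad\tilde\varphi(j)=\int\varphi\dd\bigl(B(1,\alpha)^{*(N-j)}*B(1,\beta)^{*j}\bigr).
\]
By \eqref{eq:square}, $\tilde\varphi$ is a convex sequence whenever $\varphi$ is. Consequently, if $E_c(\varphi_k,y)\ge0$ for all $y\in D$ and $1\le k\le N-1$, then $E_c(\varphi,x)\ge0$ for all convex $\varphi$ and all $x\in[0,1]^m$.

\smallskip
\emph{Step 2: an extremal point.} For $1\le k\le N-1$ the function $t\mapsto\int\varphi_k\dd B(N,t)$ has the second derivative $N(N-1)b_{N-2,k-1}(t)$, so it is strictly convex on $[0,1]$. Together with \eqref{eq:chain} this yields
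\[
 \int\varphi_k\dd(Q_x-P_x)\ge\int\varphi_k\dd(Q_x-M_x)>0\qquad\text{for }x\in D .
\]
As $D$ is compact, we may define
\[
 c=\max_{x\in D,\ 1\le k\le N-1}\ \frac{\int\varphi_k\dd(M_x-P_x)}{\int\varphi_k\dd(Q_x-P_x)}\,.
\]
Proposition~\ref{prop:left} gives $c\ge\lambda>0$. By Step~1, $M_y\lcx(1-c)P_y+cQ_y$ for all $y\in[0,1]^m$. In view of \eqref{eq:chain} it remains to show that $c\le\Lambda$.

Fix $x\in D$ and $k$ at which the maximum is attained. The polynomial $e(y)=E_c(\varphi_k,y)$ is non-negative on the whole cube $[0,1]^m$, and $e(x)=0$.

\smallskip
\emph{Step 3: the first order conditions.} Let $S\sim P_x$ be written as a sum of $N$ independent Bernoulli variables, and let $S^{(i)}$ be this sum with one term of the $i$-th group left out. Put
\[
 T(t)=\sum_{j\ge k}b_{N-1,j}(t),\qquad p=\Pb(S=k),\qquad q=Q_x(\{k\}).
\]
By Lemma~\ref{lem:euler},
\[
 \partial_ie(x)=n_i\bigl[c\,T(x_i)+(1-c)\Pb(S^{(i)}\ge k)-T(\bar x)\bigr].
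\]
If $x_i=1$, then $T(x_i)=1$ and $S^{(i)}=S-1$. If $x_i=0$, then $T(x_i)=0$ and $S^{(i)}=S$. In these two cases $\partial_ie(x)$ equals $-n_id_1$ and $n_id_0$, respectively, where
\[
 d_1=T(\bar x)-c-(1-c)\Pb(S>k),\qquad d_0=(1-c)\Pb(S\ge k)-T(\bar x).
\]
Both cases occur, because $x\in D$. Since $x$ minimizes $e$ on the cube, we have $d_1\ge0$, $d_0\ge0$, and $\partial_ie(x)=0$ whenever $0<x_i<1$. Moreover,
\begin{equation}\label{eq:d}
 d_0+d_1=(1-c)p-c .
\end{equation}
As $c>0$, this forces $p>0$. Let $N_1=\sum_{i:\,x_i=1}n_i$ and $N_0=\sum_{i:\,x_i=0}n_i$. Then $N_1\le S\le N-N_0$ almost surely, and so
\begin{equation}\label{eq:range}
 n\le N_1\le k\le N-N_0\le N-n .
\end{equation}

\smallskip
\emph{Step 4: the estimate.} The integrals of $\varphi_k$ against $P_y$, $M_y$ and $B(N,y_i)$ all arise from the function $F$ of Lemma~\ref{lem:euler} by substituting for each $p_l$ a convex combination of $y_1,\dots,y_m$. Hence \eqref{eq:euler} and the chain rule give
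\[
 0=e(x)=\sum_{i=1}^m\Bigl(x_i-\frac kN\Bigr)\partial_ie(x)+\frac{k(N-k)}N\bigl[cq+(1-c)p-b_{N,k}(\bar x)\bigr].
\]
By Step~3 the sum over $i$ equals $-\frac{N-k}NN_1d_1-\frac kNN_0d_0$. Using \eqref{eq:range} and \eqref{eq:d} we arrive at
\[
 cq+(1-c)p-b_{N,k}(\bar x)=\frac{N_1}k\,d_1+\frac{N_0}{N-k}\,d_0\le d_1+d_0=(1-c)p-c .
\]
The terms containing $p$ cancel, and we are left with $c\le c(1+q)\le b_{N,k}(\bar x)$. By \eqref{eq:range} and Lemma~\ref{lem:mode}, $c\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Only the optimality of the constants is left. We may assume that $n_1=n$. For $x=(1,0,\dots,0)$ we have $P_x=\delta_n$, $M_x=B(N,w)$ and $Q_x=(1-w)\delta_0+w\delta_N$. The integrals against $P_x$, $M_x$, $Q_x$ are, respectively,
\begin{equation}\label{eq:extremal}
 \begin{aligned}
 &0,\quad \lambda w,\quad w &&\text{for }\varphi_{N-1},\\
 &0,\quad \Lambda w(N-n),\quad w(N-n) &&\text{for }\varphi_n ,
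 \end{aligned}
\end{equation}
where the middle value in the second line comes from \eqref{eq:euler} with $k=n$ and all $p_l=w$. So neither constant can be improved.
\end{proof}

\section{The inequality of Ra\c{s}a with the best constants}\label{sec3}

For $f\in C([0,1])$ and $x\in[0,1]^m$ define
\begin{align*}
 \cR(f,x)&=\sum_{i=1}^m w_i(B_Nf)(x_i)-\sum_{k_1=0}^{n_1}\dots\sum_{k_m=0}^{n_m}\ \prod_{i=1}^m b_{n_i,k_i}(x_i)\;f\Bigl(\frac{k_1+\dots+k_m}N\Bigr),\\
 \cJ(f,x)&=\sum_{i=1}^m w_i(B_Nf)(x_i)-(B_Nf)(\bar x).
\end{align*}
The $m$-point theorem of \cite{MRW} states that $\cR\ge0$ for convex $f$ and equal degrees, and \eqref{eq:chain} means that $\cR\ge\cJ\ge0$. We can now solve the problem posed in the introduction.

\begin{thm}\label{th:Rasa}
Let $m\ge2$, $n_1,\dots,n_m\in\N$, and let $\lambda,\Lambda$ be given by \eqref{eq:const}. Then
\begin{equation}\label{eq:Rasa}
 \frac{\cJ(f,x)}{1-\lambda}\le\cR(f,x)\le\frac{\cJ(f,x)}{1-\Lambda}
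\end{equation}
for every convex $f\in C([0,1])$ and every $x\in[0,1]^m$. Conversely, every pair of non-negative numbers $(\cJ,\cR)$ satisfying \eqref{eq:Rasa} is attained by some such $f$ and $x$.
\end{thm}

\begin{proof}
The sequence $\varphi(k)=f(k/N)$ is convex, so it extends to a convex function on $\R$. We have
\[
 \cR(f,x)=\int\varphi\dd(Q_x-P_x),\qquad\cJ(f,x)=\int\varphi\dd(Q_x-M_x).
\]
Theorem~\ref{th:main} gives $\lambda\cR\le\cR-\cJ\le\Lambda\cR$, which is \eqref{eq:Rasa}.

For the converse assume that $n_1=n$, and take $x=(1,0,\dots,0)$ and $f(t)=s_1\varphi_{N-1}(Nt)+s_2\varphi_n(Nt)$ with $s_1,s_2\ge0$. By \eqref{eq:extremal},
\[
 (\cJ,\cR)=s_1w\,(1-\lambda,1)+s_2w(N-n)\,(1-\Lambda,1),
\]
and these points fill the sector described by \eqref{eq:Rasa}.
\end{proof}

\begin{rem}
In the setting of \cite{MRW}, that is for $n_1=\dots=n_m=n$, the constants are
\[
 \lambda=m^{1-mn},\qquad\Lambda=\binom{mn}n\frac{(m-1)^{(m-1)n}}{m^{mn}}\,.
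\]
For $m=2$ we have $R_n=2\cR$ and $J_n=2\cJ$, and \eqref{eq:two} follows. In general, Lemma~\ref{lem:mode} shows that $\cR\le2\cJ$ and $0\le\cR-\cJ\le\cR/\sqrt{\pi n}$. So, for large degrees, the Ra\c{s}a functional and the Jensen gap are asymptotically equal, uniformly in $f$, in $x$ and in the number of points.
\end{rem}

\begin{rem}
For $n_1=\dots=n_m=1$, Theorem~\ref{th:main} applies to any sum of independent Bernoulli variables. It gives a converse of Hoeffding's inequality with the best constant $\Lambda=(1-1/m)^{m-1}$. The single test function $\varphi_{m-1}$ then yields
\[
 \bar x^m\le(1-\Lambda)x_1\cdots x_m+\frac\Lambda m\,(x_1^m+\dots+x_m^m),
\]
which for $m=3$ is Schur's inequality. Numerical inequalities of this kind have a literature of their own (see \cite{WCG} and the references there), and we claim no novelty for this special case.
\end{rem}

\section{Stochastic convex ordering --- distributions which are not binomial}\label{sec4}

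From now on $P,M,Q$ are given by \eqref{eq:PMQ} with arbitrary $\mu_1,\dots,\mu_m$. Some assumption is needed, since even $P\lcx Q$ may fail \cite[Section~4]{MRW}. We assume that each pair satisfies the inequality of Ra\c{s}a:
\begin{equation}\label{eq:pair}
 \mu_i*\mu_j\lcx\tfrac12(\mu_i*\mu_i+\mu_j*\mu_j)\qquad\text{for all }i,j .
\end{equation}
By \cite[Theorem~2.3]{KRa}, condition \eqref{eq:pair} holds if any two of the $\mu_i$ are comparable with respect to $\lst$.

\begin{prop}\label{prop:general}
If \eqref{eq:pair} holds, then $(1-\lambda)P+\lambda Q\lcx M$. If in addition $m=2$, then $M\lcx(1-\Lambda)P+\Lambda Q$. Both constants are best possible.
\end{prop}

\begin{proof}
By \eqref{eq:pair}, the integral of each $\varphi_s$ against $(\mu_i-\mu_j)^{*2}$ is non-negative. This property is preserved under convolution with a non-negative measure. Hence the first relation follows from Lemma~\ref{lem:sos}.

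If $m=2$, the same property shows that $\psi(j)=\int\varphi_s\dd(\mu_1^{*(N-j)}*\mu_2^{*j})$ is a convex sequence. The integrals of $\varphi_s$ against $P,M,Q$ are equal to those of $\psi$ against $P_x,M_x,Q_x$ with $x=(0,1)$, so Proposition~\ref{prop:right} applies. Optimality is seen already for Bernoulli distributions.
\end{proof}

For three distributions the constant $\Lambda$ is no longer sufficient.

\begin{exmp}\label{ex}
Let $n_1=\dots=n_m=1$, $\mu_1=\delta_{-1}$, $\mu_m=\delta_1$, and $\mu_i=\delta_0$ for the remaining $i$. These distributions are stochastically ordered. Throw $m$ balls independently and uniformly into $m$ boxes, and let $K_i$ count the balls in the $i$-th box. Then $M$ is the distribution of $K_m-K_1$, and the integrals of $\varphi_0$ against $P,M,Q$ are $0,\gamma_m,1$, where
\begin{equation}\label{eq:gamma}
 \gamma_m=\tfrac12\E|K_1-K_2|=1-\E\min\{K_1,K_2\}.
\end{equation}
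So $M\lcx(1-c)P+cQ$ requires $c\ge\gamma_m$. For $m=3$ we get $\gamma_3=1-\frac{12}{27}=\frac59$, whereas $\Lambda=\frac49$.
\end{exmp}

\section{An extension to stochastically ordered distributions}\label{sec5}

We are going to show that Example~\ref{ex} is the worst possible. Let $K=(K_1,\dots,K_m)$ have the multinomial distribution with $N$ trials and probabilities $w_1,\dots,w_m$. Put
\[
 \xi_{i,r}=\min\Bigl\{1,\Bigl(\frac{K_i}{n_i}-r\Bigr)_+\Bigr\}\quad(r=0,1,\dots),\qquad
 \Gamma=1-\min_{i\ne j}\sum_{r\ge0}\E\xi_{i,r}\xi_{j,r}\,.
\]
Since $\sum_r\xi_{i,r}=K_i/n_i$, we have $0\le\Gamma\le1$.

\begin{thm}\label{th:ordered}
Let $\mu_1,\dots,\mu_m$ be pairwise comparable with respect to $\lst$. Then
\begin{equation}\label{eq:ordered}
 (1-\lambda)P+\lambda Q\;\lcx\;M\;\lcx\;(1-\Gamma)P+\Gamma Q .
\end{equation}
Moreover:
\begin{enumerate}[\upshape(i)]
\item if $n_1=\dots=n_m=1$, then $\lambda=m^{1-m}$, $\Gamma=\gamma_m$, and both constants are best possible;
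\item in general, $\lambda$ is best possible and $\Gamma\le2(1-w)\Lambda$, while no constant smaller than $\Lambda$ can replace $\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
The left relation is contained in Proposition~\ref{prop:general}. To prove the right one, number the distributions so that $\mu_1\lst\dots\lst\mu_m$.

\smallskip
\emph{Step 1: passing to a matrix.} Let $U_1,\dots,U_N$ be independent and uniform on $(0,1)$, and let $a_{il}$ be the value of the quantile function of $\mu_i$ at $U_l$. Then $a_{1l}\le\dots\le a_{ml}$ for every $l$. For a word $\omega\in\{1,\dots,m\}^N$ put $S(\omega)=\sum_la_{\omega_ll}$. We consider three random words, independent of the matrix $(a_{il})$:
\begin{itemize}
\item $\pi$, uniformly distributed among the words having $n_i$ letters $i$ for each $i$;
\item $\iota$, whose letters are independent and take the value $i$ with probability $w_i$;
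\item $\kappa=(\iota_1,\dots,\iota_1)$.
\end{itemize}
Then $S(\pi)\sim P$, $S(\iota)\sim M$ and $S(\kappa)\sim Q$. Condition on the matrix. Subtracting $s$ from its first column reduces the test function $\varphi_s$ to $\varphi_0$. Thus it suffices to show that
\begin{equation}\label{eq:matrix}
 \E S(\iota)_+\le(1-\Gamma)\,\E S(\pi)_++\Gamma\,\E S(\kappa)_+
\end{equation}
for every fixed matrix with non-decreasing columns. Note that in all three words each single letter has the distribution $(w_1,\dots,w_m)$.

\smallskip
\emph{Step 2: separating the signs.} Let $y_1\le\dots\le y_m$ be the row sums, so that $y_1\le S(\omega)\le y_m$ for all $\omega$. If $y_1\ge0$ or $y_m\le0$, the three expectations in \eqref{eq:matrix} coincide. Otherwise $(1-t)y_h+ty_{h+1}=0$ for some $1\le h<m$ and $t\in[0,1]$. Subtract $(1-t)a_{hl}+ta_{h+1,l}$ from all entries of the $l$-th column, for each $l$. This does not change $S$, and afterwards $a_{il}\le0$ for $i\le h$ and $a_{il}\ge0$ for $i>h$.

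For $C\subset\{1,\dots,N\}$ define
\[
 S^\pm(\omega,C)=\sum_{l\in C}(\pm a_{\omega_ll})_+\,,\qquad G(\omega,C)=\min\{S^+(\omega,C),S^-(\omega,C)\};
\]
we omit $C$ if $C=\{1,\dots,N\}$. We have $S(\omega)_+=S^+(\omega)-G(\omega)$. The expectation of $S^+$ is the same for our three words, and $G(\kappa)=0$. Hence \eqref{eq:matrix} is equivalent to
\begin{equation}\label{eq:G}
 \E G(\iota)\ge(1-\Gamma)\,\E G(\pi).
\end{equation}

\smallskip
\emph{Step 3: layers.} We may take for $K_i$ the number of letters $i$ in $\iota$, and assume that $\pi$ is independent of $\iota$. Condition on $K$. For each $i$, divide the $K_i$ positions of the letter $i$ uniformly at random into groups of the (integer) sizes $n_i\xi_{i,0},n_i\xi_{i,1},\dots$. Let $C_r$ be the union over $i$ of the groups with index $r$. The sets $C_r$ form a partition of $\{1,\dots,N\}$, whence
\[
 G(\iota)\ge\sum_{r\ge0}G(\iota,C_r).
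\]
Fix $r$. The law of the partial word $(\iota_l)_{l\in C_r}$ is invariant under permutations of the positions. So it is uniform on the partial words having $n_i\xi_{i,r}$ letters $i$ for each $i$. The same law is obtained from $\pi$ by keeping, independently for each $i$, a uniformly chosen set of $n_i\xi_{i,r}$ out of the $n_i$ positions of the letter $i$. Let $C$ be the set of all kept positions. Since $\min\{a,b\}\max\{a,b\}=ab$,
\[
 G(\pi,C)\ge\frac{S^+(\pi,C)\,S^-(\pi,C)}{Z(\pi)}\,,\qquad Z(\pi)=\max\{S^+(\pi),S^-(\pi)\},
\]
where $0/0$ is read as $0$. Put $z_i(\pi)=\sum_{l:\,\pi_l=i}|a_{il}|$. The two factors in the numerator involve disjoint sets of letters, so averaging over $C$ and $\pi$ gives
\[
 \E\bigl[G(\iota,C_r)\mid K\bigr]\ge\sum_{j\le h<i}\xi_{i,r}\xi_{j,r}\;\E\frac{z_i(\pi)z_j(\pi)}{Z(\pi)}\,.
\]
Summing over $r$ and averaging over $K$ we obtain
\[
 \E G(\iota)\ge(1-\Gamma)\,\E\frac{S^+(\pi)S^-(\pi)}{Z(\pi)}=(1-\Gamma)\,\E G(\pi).
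\]
This is \eqref{eq:G}, and \eqref{eq:ordered} is proved.

\smallskip
\emph{Step 4: the constants.} If all $n_i=1$, then $\xi_{i,r}=\mathbf 1_{\{K_i>r\}}$ and $\sum_r\xi_{i,r}\xi_{j,r}=\min\{K_i,K_j\}$. Thus $\Gamma=\gamma_m$ by \eqref{eq:gamma}, and Example~\ref{ex} shows that this constant is optimal.

In the general case $1-\xi_{i,0}\xi_{j,0}\le(1-\xi_{i,0})+(1-\xi_{j,0})$. Since $\E K_i=n_i$ and $n\le n_i\le N-n$, Lemmas~\ref{lem:euler} and~\ref{lem:mode} yield
\[
 \E(1-\xi_{i,0})=\frac{\E(K_i-n_i)_+}{n_i}=(1-w_i)\,b_{N,n_i}(w_i)\le(1-w)\Lambda .
\]
Therefore $\Gamma\le2(1-w)\Lambda$. The remaining assertions follow from Theorem~\ref{th:main}, because Bernoulli distributions are stochastically ordered.
\end{proof}

\begin{rem}
One question is not settled here. For general stochastically ordered distributions, with $m\ge3$ and some $n_i\ge2$, we have determined the best constant on the right of \eqref{eq:ordered} only up to a factor $2$. For binomial distributions, and hence for Bernstein polynomials, Theorems~\ref{th:main} and~\ref{th:Rasa} give the exact constants in all cases.
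\end{rem}

\begin{thebibliography}{99}

\bibitem{Abel}
U.~Abel, An inequality involving Bernstein polynomials and convex functions, \emph{J. Approx. Theory} 222 (2017), 1--7.

\bibitem{AL}
U.~Abel and D.~Leviatan, An extension of Ra\c{s}a's conjecture to $q$-monotone functions, \emph{Results Math.} 75 (2020), Paper No.~181.

\bibitem{AR}
U.~Abel and I.~Ra\c{s}a, A sharpening of a problem on Bernstein polynomials and convex functions, \emph{Math. Inequal. Appl.} 21 (2018); arXiv:1707.00127.

\bibitem{Hoe}
W.~Hoeffding, On the distribution of the number of successes in independent trials, \emph{Ann. Math. Statist.} 27 (1956), 713--721.

\bibitem{KRa}
A.~Komisarski and T.~Rajba, Muirhead inequality for convex orders and a problem of I.~Ra\c{s}a on Bernstein polynomials, \emph{J. Math. Anal. Appl.} 458 (2018); arXiv:1703.10634.

\bibitem{KRb}
A.~Komisarski and T.~Rajba, A sharpening of a problem on Bernstein polynomials and convex function and related results, \emph{Math. Inequal. Appl.} 21 (2018); arXiv:1801.02247.

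\bibitem{KRc}
A.~Komisarski and T.~Rajba, Convex order for convolution polynomials of Borel measures, \emph{J. Math. Anal. Appl.} 478 (2019); arXiv:1811.03827.

\bibitem{KRd}
A.~Komisarski and T.~Rajba, On the Ra\c{s}a inequality for higher order convex functions, \emph{Results Math.} 76 (2021), Paper No.~103.

\bibitem{MRW}
J.~Mrowiec, T.~Rajba and S.~W\k{a}sowicz, A solution to the problem of Ra\c{s}a connected with Bernstein polynomials, \emph{J. Math. Anal. Appl.} 446 (2017), 864--878.

\bibitem{CUTS}
Report of meeting, Conference on Ulam's Type Stability, Rytro, Poland, June 2--6, 2014, \emph{Ann. Univ. Paedagog. Crac. Stud. Math.} 13 (2014), 139--169.

\bibitem{SS}
M.~Shaked and J.~G.~Shanthikumar, \emph{Stochastic Orders}, Springer, New York, 2007.

\bibitem{WCG}
J.~Wen, S.~S.~Cheng and C.~Gao, Optimal sublinear inequalities involving geometric and power means, \emph{Math. Bohem.} 134 (2009), 133--149.

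\end{thebibliography}

\end{document}
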